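\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\Comment}[1]{\left[\mbox{from #1}\right]}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

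\begin{document}

\title{Linear Network Coding Capacity Can Be Lower in Characteristic Zero than over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear capacity of a network over a field is determined by the field's characteristic.
For codes of any fixed block size, characteristic zero behaves exactly like all sufficiently large primes.
We show that this principle fails for capacity. In particular, we prove the following:
\begin{itemize}
\item[(i)] There is a network whose linear capacity is $1$ over every finite field and every finite ring,
but is less than $1$ over every field of characteristic zero.
The ratio of the two capacities can be polynomially large in the size of the network.

\item[(ii)] There is a linear rank inequality that holds in characteristic zero
and fails in every positive characteristic.

\item[(iii)] There is an undirected graph whose optimal linear index coding rate,
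also called its fractional Haemers bound,
is $3$ in every positive characteristic and is greater than $3$ in characteristic zero.
\end{itemize}
\end{abstract}

\section{Introduction}

The amount of information that a linear network code can deliver depends on its alphabet.
Digital networks use finite fields, while networks that add and scale analog signals use $\R$ or $\C$.
Connelly and Zeger \cite{CZ} proved that finite fields of equal characteristic give equal linear capacities,
and that a finite ring never outperforms a field whose characteristic divides its size.
Their key idea is that a linear solution is a list of identities in the ring of coefficients.
Such a list survives any ring homomorphism,
and if the target is a ring of matrices, the only price is a larger block size.

Infinite fields are not considered in \cite{CZ}, and it is natural to ask where characteristic zero belongs.
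A code in characteristic zero can be reduced modulo all but finitely many primes.
Conversely, if one block size works for infinitely many primes, then it works over $\C$, by the Nullstellensatz.
This suggests that the linear capacity in characteristic zero is the limit of the linear capacities in characteristic $p$,
so that analog linear coding loses nothing against linear coding over large prime fields.
The difficulty is that the block size may grow with $p$,
and that capacity ignores any loss that is small compared with the block size.
To our knowledge, it has remained open whether the two quantities agree.

We show that they do not.
A single network can reach its capacity over every finite field,
while all of its real or complex linear codes stay a fixed distance below that capacity.
The same happens for index coding with undirected side information.
At the level of subspace arrangements, it means that characteristic zero has linear rank inequalities of its own.

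We follow \cite{CZ} in treating solutions as ring homomorphisms, and we apply the idea in both directions.
Our network encodes a finitely presented ring that maps to a matrix ring modulo every integer,
which yields all of the codes over finite alphabets.
A sequence of complex codes approaching capacity would map the same ring to a ring of matrices taken modulo small rank.
We rule this out by showing that, after a change of basis, the generators of the ring would have to be close to unitary.
One generator satisfies $z^2=z+1$.
In positive characteristic, the solutions of this equation are roots of unity.
Over $\C$, they are far from the unit circle.

\subsection{Rings, Presentations, and Rank}

Rings are associative and have an identity, which homomorphisms preserve.
We write $M_k(A)$ for the ring of $k\times k$ matrices over $A$, and $\Z_m$ for the integers modulo $m$.
A ring is \textit{directly finite} if $ab=1$ implies $ba=1$.

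\begin{definition}
A \textit{presentation} is a finite set $Y$ of symbols, one of which is called $\one$,
together with finitely many relations of the forms $ab=c$ and $a+b=c$, where $a,b,c\in Y$.
The relations must include $\one y=y$ and $y\one=y$ for each $y\in Y$.
The ring \textit{presented} is the free ring $\Z\langle Y\rangle$ modulo these relations,
with $\one$ identified with the identity.
\end{definition}

A homomorphism from this ring to a ring $A$ is thus a map $Y\to A$ that sends $\one$ to $1$ and satisfies the relations.

\begin{definition}
Let $\F$ be a field and let $k_1,k_2,\dots$ be positive integers.
Let $\U$ be the quotient of $\prod_\nu M_{k_\nu}(\F)$ by the ideal of all sequences $(M_\nu)$ with $\rank(M_\nu)/k_\nu\to0$.
An \textit{approximate representation of a ring $R$ over $\F$} is a homomorphism from $R$ to such a ring $\U$.
\end{definition}

The ring $\U$ is non-zero.
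It is directly finite, because $I-MM'$ and $I-M'M$ have equal rank for square matrices $M$ and $M'$.

\begin{example}\label{ex:weyl}
Consider differentiation and multiplication by $X$, acting on the polynomials of degree less than $k$,
with the term $X^k$ discarded.
Their commutator differs from $I$ by a matrix of rank at most one, and equals $I$ if $k$ is the characteristic.
So the Weyl relation $ab-ba=1$ has matrix solutions in every positive characteristic.
It has none over $\C$, by taking traces, but it does have approximate ones.
An obstruction to exact solutions therefore need not affect capacity.
\end{example}

\subsection{Network Coding Model}

We use the model of \cite{CZ}.
A \textit{network} is a finite acyclic directed multigraph in which source nodes generate messages
and receiver nodes demand some of them.
In a \textit{$(k,n)$ linear code over a ring $A$}, each message lies in $A^k$ and each edge carries an element of $A^n$.
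Every output of a node is obtained by multiplying the node's inputs by a matrix over $A$.
The code is a \textit{solution} if every receiver outputs the messages it demands.
A network with a $(k,k)$ linear solution for some $k$ is \textit{vector linearly solvable}.
The \textit{linear capacity} of a network $\N$ over $A$ is
$$\Cp(\N,A)=\sup\{k/n \;:\; \N \text{ has a $(k,n)$ linear solution over } A\}.$$
Two-sided linear codes over finite rings are also allowed in \cite{CZ}.
This changes none of our statements, since our upper bound over finite rings holds for arbitrary codes.

For subspaces $V_e$ $(e\in E)$ of a finite-dimensional vector space, and for $S\subseteq E$, we write
$$h(S)=\dim\sum_{e\in S}V_e \qquad\text{and}\qquad h(e\,|\,S)=h(S\cup\{e\})-h(S).$$
We call $h$ the \textit{rank function} of the subspaces.
A \textit{linear rank inequality over $\F$} is a homogeneous linear inequality satisfied by all rank functions over $\F$.

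\subsection{Related Work}

Rado \cite{Rado} and V\'amos \cite{Vamos} showed that a matroid is representable in characteristic zero
exactly when it is representable in infinitely many positive characteristics.
Dougherty, Freiling, and Zeger \cite{DFZ-Poly} related scalar linear network codes to systems of polynomial equations,
to which the same principle applies.

Linear capacity has long been known to vary with the characteristic \cite{DFZ-Insuff}.
Characteristic-dependent linear rank inequalities were found by Blasiak, Kleinberg, and Lubetzky \cite{BKL}
and by Dougherty, Freiling, and Zeger \cite{DFZ-Char}.
Large gaps between fields in index coding appear in \cite{LS}, \cite{BKL}, and \cite{BC}.
Recent work has found similar effects in erasure correction and secret sharing on the Fano plane \cite{SongCao}.
These separations single out finitely many primes.
They do not distinguish characteristic zero from the remaining ones.

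The closest result we know is due to K\"uhne, Pendavingh, and Yashfe \cite{KPY}.
They constructed a matroid that is multilinear in infinitely many positive characteristics but not in characteristic zero.
That is a statement about exact solutions, and as Example~\ref{ex:weyl} illustrates, such a statement gives no gap in capacity.
Approximation in the rank metric was studied by Arzhantseva and P\u{a}unescu \cite{AP},
and was connected to matroids and network coding by K\"uhne and Yashfe \cite{KY}.

Several of our tools are borrowed.
The encoding of ring relations by linear dependencies is von Staudt's (see \cite{KPY}),
and the passage from dependencies to index coding follows \cite{ESG}.
Gap amplification by lexicographic products is from \cite{BKL}.
The group in Section~\ref{sec:ring} and the estimate in Lemma~\ref{lem:angle} come from
Ershov and Jaikin-Zapirain \cite{EJ}.
Deducing rigidity from such local estimates is Garland's method \cite{Garland},
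which was extended to actions on non-positively curved spaces in \cite{Wang} and \cite{IN}.
Choosing coordinates by minimizing a potential goes back to Kempf and Ness \cite{KN}.
It was combined with trace inequalities to bound dimensions of complex subspace arrangements in \cite{DH} and \cite{DGOS}.
The graph gadget in Section~\ref{sec:graphs} is due to Kochen and Specker \cite{KS}.

\subsection{Main Results}

The paper is organized as follows.

In Section~\ref{sec:codes}, we extend the transfer principle of \cite{CZ} to infinite fields.
This shows (in Lemma~\ref{lem:char}) that the linear capacity in characteristic zero
is at most the lower limit of the linear capacities in characteristic $p$.
We then attach an index coding instance to each presentation.
Matrix representations of the ring give optimal codes,
and nearly optimal codes give approximate representations (Lemma~\ref{lem:instance}).

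In Section~\ref{sec:ring}, we construct a finitely presented ring that has a matrix representation
modulo every integer (Lemma~\ref{lem:finite}) but has no approximate representation over $\C$ (Theorem~\ref{thm:no-approx}).
The main new ingredient is an inequality for three matrices whose product is the identity (Lemma~\ref{lem:three}).
It involves only bounded functions of the matrices.
This makes Garland's method insensitive to errors of small rank, however large their entries are.

In Section~\ref{sec:capacity}, we prove (in Theorem~\ref{thm:main}) that characteristic zero can have lower linear capacity
than every finite field and finite ring, and (in Theorem~\ref{thm:gap}) that the ratio can be polynomial.
We also obtain (in Theorem~\ref{thm:inequality}) a linear rank inequality that holds only in characteristic zero.
In Section~\ref{sec:graphs}, we carry the separation over to undirected graphs (Theorem~\ref{thm:graph}).

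\section{Linear Codes and Ring Homomorphisms}\label{sec:codes}

\subsection{Changing the Alphabet}

The next lemma is the form of the method of \cite{CZ} that we need.

\begin{lemma}\label{lem:transfer}
If there is a ring homomorphism $A\to M_t(A')$,
then a network with a $(k,n)$ linear solution over $A$ has a $(tk,tn)$ linear solution over $A'$.
\end{lemma}
\begin{proof}
A code is a solution exactly when the matrix that takes the messages to each receiver's output
is the appropriate coordinate projection.
These conditions are identities among sums of products of the matrices of the code.
Applying the homomorphism to every entry preserves them.
\end{proof}

\begin{lemma}\label{lem:char}
The linear capacity of a network $\N$ over a field depends only on the characteristic $p\ge0$ of the field.
If it is denoted by $\Cp_p(\N)$, then
$$\Cp_0(\N)\le\liminf_{p\to\infty}\Cp_p(\N).$$
\end{lemma}
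\begin{proof}
Let $\F_0$ be the prime field of $\F$.
A solution over $\F_0$ is also a solution over $\F$.
Conversely, the entries of a solution over $\F$ lie in a finitely generated $\F_0$-algebra.
By the Nullstellensatz, this algebra has a quotient field of some finite degree $t$ over $\F_0$,
and that field embeds in $M_t(\F_0)$.
Lemma~\ref{lem:transfer} then gives a solution over $\F_0$ with the same rate.
Finally, a solution over $\Q$ has its entries in $\Z[1/m]$ for some $m$,
and this ring maps to $\GF p$ for each prime $p$ not dividing $m$.
\end{proof}

\subsection{Index Coding Instances}

\begin{definition}
An \textit{instance} $\I=(E,\D)$ consists of a finite set $E$ of messages and a non-empty set $\D$ of \textit{dependencies} $S\to e$,
where $e\in E$ and $S\subseteq E\setminus\{e\}$.
A \textit{$(k,n)$ index code} for $\I$ over a commutative ring is a family of $n\times k$ matrices $L_e$ $(e\in E)$
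such that, for each dependency $S\to e$, some $k\times n$ matrix $B$ satisfies
$$BL_e=I \qquad\text{and}\qquad BL_f=0 \ \text{ for all } f\notin S\cup\{e\}.$$
\end{definition}

In words, the vector $Lw=\sum_eL_ew_e$ is broadcast, and a receiver who knows the messages $w_S$ can linearly recover $w_e$.
Over a field, an equivalent condition is that $Lw=0$ and $w_S=0$ imply $w_e=0$.
Let $\beta_p(\I)$ be the infimum of $n/k$ over all $(k,n)$ index codes for $\I$ over a field of characteristic $p$.
The proof of Lemma~\ref{lem:char} shows that the choice of field does not matter.

For an integer $b\ge1$, define a network $\N(\I,b)$ as follows.
Each message has its own source node, which has one edge to a common node $u$.
There are $b$ parallel edges from $u$ to a node $u'$.
Each dependency $S\to e$ has a receiver that demands $e$.
This receiver has $b$ parallel edges from $u'$ and one edge from the source of each message in $S$.

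\begin{lemma}\label{lem:network}
Let $\N=\N(\I,b)$.
\begin{itemize}
\item[(a)] $\Cp(\N,A)\le1$ whenever $A$ is a field or a non-zero finite ring.
\item[(b)] A $(k,bk)$ index code for $\I$ gives a $(k,k)$ linear solution for $\N$ over the same ring.
\item[(c)] $\Cp_p(\N)\le b/\beta_p(\I)$ for each characteristic $p$.
\end{itemize}
\end{lemma}
\begin{proof}
For a dependency $S\to e$, every path from the source of $e$ to the receiver uses the single edge from that source to $u$.
Counting symbols or dimensions gives (a).
For (b), let the sources forward their messages, and send $Lw$ along all groups of $b$ parallel edges.
For (c), in any $(k,n)$ linear solution, the inputs of the receiver for $S\to e$ are determined by $w_S$
and by the vectors on the edges from $u$ to $u'$.
Those vectors therefore form a $(k,bn)$ index code.
\end{proof}

Any family of subspaces that nearly satisfies the dependencies yields a good index code.

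\begin{lemma}\label{lem:subspaces}
Let $h$ be the rank function of subspaces $V_e$ $(e\in E)$, each of dimension at most $k$, over a field of characteristic $p$. Then
$$h(E)-\sum_{(S\to e)\in\D}h(e\,|\,S)\ \le\ \big(|E|-\beta_p(\I)\big)\,k.$$
\end{lemma}
\begin{proof}
For each dependency $S\to e$, choose a subspace of $V_e$ of dimension $h(e\,|\,S)$ that spans $V_e$ modulo $\sum_{f\in S}V_f$.
Let $K$ be the space of linear functionals on $\sum_eV_e$ that vanish on all of the chosen subspaces.
Its dimension is at least the left side of the inequality.
Fix a spanning list of $k$ vectors for each $V_e$.
Evaluation on these lists embeds $K$ in $(\F^k)^E$, and on the image, $w_S=0$ implies $w_e=0$ for each dependency.
A surjective linear map with this image as its kernel is a $(k,\,|E|k-\dim K)$ index code.
\end{proof}

The \textit{lexicographic product} $\I\circ\I'$ of $\I=(E,\D)$ and $\I'=(E',\D')$ has message set $E\times E'$.
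For each $S\to e$ in $\D$ and each $S'\to e'$ in $\D'$, it has the dependency
$$(S\times E')\cup(\{e\}\times S')\ \to\ (e,e').$$
The following lemma is in the spirit of \cite{BKL}. A proof is given in the appendix.

\begin{lemma}\label{lem:product}
\begin{itemize}
\item[(a)] If $\I$ and $\I'$ have $(k,n)$ and $(k',n')$ index codes over a commutative ring,
then $\I\circ\I'$ has a $(kk',nn')$ index code over that ring.
\item[(b)] $\beta_0(\I\circ\I')\ge\beta_0(\I)\,\beta_0(\I')$.
\end{itemize}
\end{lemma}

\subsection{The Instance of a Presentation}

Let $R$ be a ring with a given presentation.
The instance $\I(R)$ has the following messages:
three messages $x_1,x_2,x_3$;
a message $y_{ij}$ for each $y\in Y$ and each ordered pair of distinct $i,j\in\{1,2,3\}$;
and a message $s_\rho$ for each additive relation $\rho$.
Its dependencies are the following, where $(i,j,l)$ ranges over the permutations of $(1,2,3)$:
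\begin{itemize}
\item[(D1)] $\{x_i,x_j\}\to y_{ij}$ and $\{y_{ij},x_j\}\to x_i$ for each $y\in Y$, and $\{\one_{ij},x_i\}\to x_j$;
\item[(D2)] $\{a_{ij},b_{jl}\}\to c_{il}$ for each relation $ab=c$;
\item[(D3)] for each relation $\rho$ of the form $a+b=c$,
$$\{a_{12},x_3\}\to s_\rho,\qquad \{b_{13},x_2\}\to s_\rho,\qquad \{s_\rho,x_3\}\to a_{12},\qquad \{s_\rho,\one_{32}\}\to c_{12}.$$
\end{itemize}
A \textit{realization} of $\I(R)$ in a ring $A$ assigns a row vector $r(e)\in A^3$ to each message,
such that $r(x_1),r(x_2),r(x_3)$ is the standard basis,
and $r(e)$ is a left linear combination of the vectors $r(f)$, $f\in S$, for each dependency $S\to e$.
The next lemma is the usual von Staudt argument, and its proof is also in the appendix.

\begin{lemma}\label{lem:staudt}
Each homomorphism $\phi:R\to A$ gives a realization of $\I(R)$ in $A$, with
\begin{equation}\label{eq:rows}
r(y_{ij})=r(x_i)-\phi(y)\,r(x_j),\qquad r(s_\rho)=r(x_1)-\phi(a)\,r(x_2)-\phi(b)\,r(x_3),
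\end{equation}
where $\rho$ is the relation $a+b=c$.
Conversely, if $\I(R)$ has a realization in a directly finite ring $A$, then there is a homomorphism $R\to A$.
\end{lemma}

\begin{lemma}\label{lem:instance}
Let $E$ be the message set of $\I(R)$.
\begin{itemize}
\item[(a)] If $A$ is commutative and there is a homomorphism $R\to M_k(A)$,
then $\I(R)$ has a $(k,(|E|-3)k)$ index code over $A$.
\item[(b)] If $\F$ has characteristic $p$ and $\beta_p(\I(R))\le|E|-3$,
then $R$ has an approximate representation over $\F$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\bar w$ denote the concatenation of $w_{x_1},w_{x_2},w_{x_3}$.

For (a), view the rows in \eqref{eq:rows} as $k\times3k$ matrices.
Broadcast $w_e-r(e)\bar w$ for each $e\notin\{x_1,x_2,x_3\}$. For the other three messages, this vector is zero.
The receiver for $S\to e$ obtains $r(f)\bar w$ for each $f\in S$.
From these it computes $r(e)\bar w$, and then $w_e$.

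For (b), take a $(k,n)$ index code with $n\le(|E|-3+\epsilon)k$, and let $K$ be the kernel of its broadcast map.
Then $\dim K\ge(3-\epsilon)k$, and on $K$, the vector $w_e$ is a linear function of $w_S$ for each dependency $S\to e$.
By (D1) and (D3), every $w_e$ is a linear function of $\bar w$ on $K$.
So $w\mapsto\bar w$ embeds $K$ in $\F^{3k}$ with codimension at most $\epsilon k$.
Choose $k\times3k$ matrices $r(e)$ such that $w_e=r(e)\bar w$ on $K$, taking each $r(x_i)$ to be the coordinate projection.
For each dependency $S\to e$, there are $k\times k$ matrices $\alpha_f$ such that
$$r(e)-\sum_{f\in S}\alpha_f\,r(f)$$
vanishes on the image of $K$, and thus has rank at most $\epsilon k$.
A sequence of such codes with $\epsilon\to0$ gives a realization of $\I(R)$ in a ring $\U$.
Since $\U$ is directly finite, Lemma~\ref{lem:staudt} applies.
\end{proof}

\section{A Ring with No Approximate Complex Representation}\label{sec:ring}

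In this section, the indices $i,j,l$ are taken modulo $3$.

\subsection{The Ring and Its Finite Representations}

Fix a prime $\ell>10^4$.
Let $\mathsf H$ be the Heisenberg group of upper unitriangular $3\times3$ integer matrices.
It is generated by two elements $u$ and $v$ whose commutator $t=uvu^{-1}v^{-1}$ is central.
Let $\Lambda$ be the group algebra of $\mathsf H$ over $\GF\ell$,
and let $W\subset\Lambda$ be the linear span of $1,u,u^{-1},v,v^{-1}$.
For $i\ne j$ and $a\in\Lambda$, let $e_{ij}(a)\in\mathrm{GL}_3(\Lambda)$ be the identity matrix with $a$ added in position $(i,j)$.
Define the groups
$$H_i=\{e_{i+1,i+2}(a):a\in W\},\qquad K_i=\langle H_{i+1},H_{i+2}\rangle,\qquad \Gamma=\langle H_1,H_2,H_3\rangle.$$
For distinct $i,j,l$, we have
\begin{equation}\label{eq:steinberg}
e_{ij}(a)\,e_{jl}(b)=e_{il}(ab)\,e_{jl}(b)\,e_{ij}(a).
\end{equation}
Each $K_i$ is finite.
Indeed, up to a permutation of the coordinates, its elements are unitriangular,
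with entries in $W$ or in the span $W^2$ of the products of two elements of $W$.

\begin{lemma}
The scalar matrix $z=tI$ belongs to $\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:steinberg} with $b=1$, the group $\Gamma$ contains $e_{ij}(a)$ for all $i\ne j$ and all $a\in W$.
For $a\in\{1,u,v\}$, let $m_{ij}(a)=e_{ij}(a)e_{ji}(-a^{-1})e_{ij}(a)$.
Then $d_{ij}(a)=m_{ij}(a)m_{ij}(1)^{-1}$ is diagonal, with $a$ in position $i$, with $a^{-1}$ in position $j$, and with $1$ in the remaining position.
The commutator of $d_{ij}(u)$ and $d_{il}(v)$ is diagonal, with $t$ in position $i$ and $1$ elsewhere.
The product of three such commutators is $z$.
\end{proof}

Fix a word $z=h_1\cdots h_N$ with letters in $H_1\cup H_2\cup H_3$.
Fix a finite set $\Omega\subset\Gamma$ that is closed under inverses
and contains the three sets $K_iK_{i+1}$, all prefixes of this word, and $z^2$.

\begin{definition}
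The ring $R_*$ is presented by symbols $y_g$ $(g\in\Omega)$, where $\one=y_1$, and by the relations
$$y_g\,y_{g'}=y_{gg'}\quad\text{whenever } g,g',gg'\in\Omega,\qquad\text{and}\qquad y_z+y_1=y_{z^2}.$$
\end{definition}

\begin{lemma}\label{lem:finite}
For each $m\ge2$, there is a positive integer $k$ and a homomorphism $R_*\to M_k(\Z_m)$.
\end{lemma}
\begin{proof}
In the finite ring $A=\Z_m[X]/(X^2-X-1)$, the element $X$ is a unit, of some order $d$.
Reducing the entries of $\mathsf H$ modulo $d$ gives a finite group in which $t$ has order $d$.
This induces a homomorphism from $\Gamma$ onto a finite group $\bar\Gamma$ in which $z$ is central and has order $d$.
Let $z$ act on $A$ as multiplication by $X$, and form the induced module
$$V=\Z_m[\bar\Gamma]\otimes_{\Z_m[\langle z\rangle]}A.$$
It is a direct sum of $|\bar\Gamma|/d$ copies of $A$, so it is a non-zero free $\Z_m$-module of finite rank.
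Since $z$ is central, it acts as $X$ on every copy.
Hence $z^2=z+1$ on $V$, and we may send $y_g$ to the matrix of $g$.
\end{proof}

We will use the following estimate from \cite{EJ}. For completeness, its proof is in the appendix.

\begin{lemma}\label{lem:angle}
Let $f$ and $f'$ be complex functions on $K_i$ with mean zero.
Suppose $f$ is invariant under left multiplication by $H_{i+2}$, and $f'$ under left multiplication by $H_{i+1}$.
Then, for the uniform distribution on $K_i$,
$$\big|\E\,f\,\overline{f'}\big|\ \le\ \ell^{-1/2}\,\big(\E|f|^2\big)^{1/2}\big(\E|f'|^2\big)^{1/2}.$$
\end{lemma}

\subsection{An Inequality for Three Matrices}

We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_{op}$ for the operator norm.
For $M\in\mathrm{GL}_k(\C)$, define
$$T(M)=(MM^*-I)(MM^*+I)^{-1}.$$
This matrix is Hermitian.
Its eigenvalues are $(\sigma^2-1)/(\sigma^2+1)$, where $\sigma$ ranges over the singular values of $M$.
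Thus $\|T(M)\|_{op}\le1$, and $T(M)=0$ exactly when $M$ is unitary.
The eigenvalues of $T(M^{-1})$ are the negatives of those of $T(M)$.

\begin{lemma}\label{lem:three}
Suppose $M_1,M_2,M_3\in\mathrm{GL}_k(\C)$ satisfy $M_1M_2M_3=I$.
Let $X_i=T(M_i)$ and $X_i'=T(M_{i-1}^{-1})$. Then
$$\sum_{i=1}^3\tr(X_iX_i')\ \ge\ \frac1{72}\sum_{i=1}^3\|X_i\|^2.$$
\end{lemma}
\begin{proof}
Let $J_i:\C^k\to\C^k\oplus\C^k\oplus\C^k$ be the inclusion of the $i$th summand.
Let $P_i$ be the orthogonal projection onto the $k$-dimensional image of $J_iM_i-J_{i+1}$.
Since $M_1M_2M_3=I$, all three images lie in the $2k$-dimensional space
$$\{(w_1,w_2,w_3)\;:\;w_1+M_1w_2+M_1M_2w_3=0\}.$$
Let $\Pi$ be the orthogonal projection onto this space, and let
$$\Delta=P_1+P_2+P_3-\tfrac32\,\Pi.$$
From the formula $P_i=(J_iM_i-J_{i+1})(I+M_i^*M_i)^{-1}(J_iM_i-J_{i+1})^*$, we get
\begin{equation}\label{eq:blocks}
J_i^*P_iJ_i=\tfrac12(I+X_i),\qquad J_i^*P_{i-1}J_i=\tfrac12(I+X_i'),\qquad J_i^*P_{i+1}=0.
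\end{equation}
The only summand on which both $P_{i-1}$ and $P_i$ are non-zero is the $i$th, so
\begin{equation}\label{eq:share}
P_{i-1}P_i=P_{i-1}J_iJ_i^*P_i.
\end{equation}
Hence $\tr(P_{i-1}P_i)=\frac14\tr\big((I+X_i')(I+X_i)\big)$.
Since $\tr X_{i+1}'=-\tr X_i$, the linear terms cancel when we sum over $i$, and
\begin{equation}\label{eq:delta}
\|\Delta\|^2=3k+2\sum_i\tr(P_{i-1}P_i)-9k+\frac{9k}{2}=\frac12\sum_i\tr(X_iX_i').
\end{equation}

It remains to bound $\|\Delta\|$ from below.
We have $\Delta P_i=(P_{i-1}+P_{i+1}-\frac12I)P_i$ for each $i$.
So \eqref{eq:blocks}, \eqref{eq:share}, and the adjoint of \eqref{eq:share} give
$$J_i^*\Delta P_iJ_i=\tfrac14X_i'(I+X_i),\qquad J_i^*\Delta P_{i-1}J_i=\tfrac14X_i(I+X_i').$$
Let $a_i=\|X_i'(I+X_i)\|$ and $b_i=\|X_i(I+X_i')\|$. Each is at most $4\|J_i^*\Delta\|$, so
\begin{equation}\label{eq:ab}
\sum_i(a_i^2+b_i^2)\le32\,\|\Delta\|^2.
\end{equation}
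The identity $X_i-X_i'=X_i(I+X_i')-\big(X_i'(I+X_i)\big)^*$ shows that $\|X_i-X_i'\|\le a_i+b_i$.
As $X_i$ and $X_i'$ have operator norm at most $1$, it follows that
\begin{equation}\label{eq:self}
\|X_i(I+X_i)\|\le a_i+2b_i,\qquad \|X_i'(I+X_i')\|\le2a_i+b_i.
\end{equation}
An eigenvalue $\mu$ of $X_i$ contributes $\mu^2(1+\mu)^2+\mu^2(1-\mu)^2\ge2\mu^2$ to the sum
$\|X_i(I+X_i)\|^2+\|X_{i+1}'(I+X_{i+1}')\|^2$. Therefore
\begin{align*}
2\sum_i\|X_i\|^2
&\le\sum_i\big((a_i+2b_i)^2+(2a_i+b_i)^2\big) && \Comment{\eqref{eq:self}}\\
&\le9\sum_i(a_i^2+b_i^2)\\
&\le288\,\|\Delta\|^2 && \Comment{\eqref{eq:ab}}\\
&=144\sum_i\tr(X_iX_i') && \Comment{\eqref{eq:delta}}. \qedhere
\end{align*}
\end{proof}

The next lemma chooses coordinates in which the two matrices $X_i$ and $X_i'$ nearly cancel on average.

\begin{lemma}\label{lem:balance}
Let $Y_1,Y_2,Y_3$ be random elements of $\mathrm{GL}_k(\C)$ that take finitely many values, and let $\eta>0$.
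There exist fixed $C_1,C_2,C_3\in\mathrm{GL}_k(\C)$ such that the random matrices $M_i=C_iY_iC_{i+1}^{-1}$ satisfy
$$\big\|\E\,T(M_i)+\E\,T(M_{i-1}^{-1})\big\|_{op}\le\eta\qquad(i=1,2,3).$$
\end{lemma}
\begin{proof}
Let
$$\psi(M)=\log\det(I+MM^*)-\log|\det M|=\sum_\sigma\log(\sigma+\sigma^{-1}),$$
where the sum is over the singular values of $M$.
Then $\psi\ge0$ and $\psi(M^{-1})=\psi(M)$, and the sublevel sets of $\psi$ in $\mathrm{GL}_k(\C)$ are compact.
For Hermitian $X$, the derivative of $\psi(e^{sX}M)$ at $s=0$ is
$$2\tr\big(XMM^*(I+MM^*)^{-1}\big)-\tr X=\tr\big(X\,T(M)\big).$$
Choose $C_1,C_2,C_3$ to minimize $\sum_i\big(\E\,\psi(M_i)+\eta\,\psi(C_i)\big)$.
Replacing $C_i$ by $e^{sX}C_i$ multiplies $M_i$, $M_{i-1}^{-1}$, and $C_i$ on the left by $e^{sX}$, and leaves the other terms unchanged.
The derivative at $s=0$ vanishes for every Hermitian $X$, so
$$\E\,T(M_i)+\E\,T(M_{i-1}^{-1})+\eta\,T(C_i)=0.$$
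The lemma follows from $\|T(C_i)\|_{op}\le1$.
\end{proof}

\subsection{Approximate Representations}

\begin{theorem}\label{thm:no-approx}
The ring $R_*$ has no approximate representation over $\C$.
\end{theorem}
\begin{proof}
Suppose it has one, and represent the image of $y_g$ by a sequence of $k_\nu\times k_\nu$ matrices $Y(g)$.
We omit the index $\nu$, and $o(k)$ denotes a quantity whose ratio to $k=k_\nu$ tends to $0$.
Each $y_g$ is a unit, so $Y(g)$ has rank $k-o(k)$.
After changes of rank $o(k)$, we may assume that every $Y(g)$ is invertible and that $Y(1)=I$.

Let $\kappa_1,\kappa_2,\kappa_3$ be independent and uniform in $K_1,K_2,K_3$, respectively, and let
$$g_i=\kappa_i^{-1}\kappa_{i+1}\in K_iK_{i+1}.$$
Apply Lemma~\ref{lem:balance} with $Y_i=Y(g_i)$ and $\eta=1/\nu$.
Let $X_i=T(M_i)$ and $X_i'=T(M_{i-1}^{-1})$, and let
$$\Theta=\sum_i\E\|X_i\|^2=\sum_i\E\|X_i'\|^2.$$
We first show $\Theta=o(k)$, by bounding $\sum_i\E\tr(X_iX_i')$ from both sides.

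Since $g_1g_2g_3=1$, the matrix $M_1M_2M_3-I$ has rank $o(k)$ for each of the finitely many outcomes.
So replacing $M_3$ by $(M_1M_2)^{-1}$ changes both $M_3$ and $M_3^{-1}$ by rank $o(k)$.
As $T(M)=I-2(MM^*+I)^{-1}$, a change of rank $r$ in $M$ changes $T(M)$ by a matrix of rank at most $2r$ and operator norm at most $2$.
The replacement therefore changes each side of the inequality in Lemma~\ref{lem:three} by $o(k)$, and we obtain
\begin{equation}\label{eq:lower}
\sum_i\E\tr(X_iX_i')\ \ge\ \frac{\Theta}{72}-o(k).
\end{equation}

Now fix $i$.
The matrix $X_i$ is a function of $\kappa_i^{-1}\kappa_{i+1}$, and $X_i'$ is a function of $\kappa_{i-1}^{-1}\kappa_i$.
They are thus independent given $\kappa_i$.
Let $F(\kappa_i)$ and $F'(\kappa_i)$ be their conditional expectations, and let $\bar F=\E X_i$ and $\bar F'=\E X_i'$.
Since $\kappa_{i+1}$ is uniform in $K_{i+1}\supseteq H_{i+2}$, the function $F$ is invariant under left multiplication by $H_{i+2}$.
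Since $\kappa_{i-1}$ is uniform in $K_{i-1}\supseteq H_{i+1}$, the function $F'$ is invariant under left multiplication by $H_{i+1}$.
Apply Lemma~\ref{lem:angle} to each entry of $F-\bar F$ and $F'-\bar F'$, and then use the Cauchy--Schwarz inequality. This gives
\begin{align*}
\E\tr(X_iX_i')
&=\tr(\bar F\bar F')+\E\tr\big((F-\bar F)(F'-\bar F')\big)\\
&\le\tfrac14\|\bar F+\bar F'\|^2+\ell^{-1/2}\big(\E\|X_i\|^2\big)^{1/2}\big(\E\|X_i'\|^2\big)^{1/2}\\
&\le\tfrac14k\eta^2+\tfrac1{200}\big(\E\|X_i\|^2+\E\|X_i'\|^2\big)
&& \Comment{Lemma~\ref{lem:balance} and $\ell>10^4$}.
\end{align*}
Summing over $i$ and comparing with \eqref{eq:lower}, we get $\Theta/72\le\Theta/100+o(k)$. Hence $\Theta=o(k)$.

Call a sequence of matrices \textit{nearly unitary} if it can be written as $U+B+L$,
where $U$ is unitary, $\|B\|_{op}\to0$, and $\rank L=o(k)$.
This property is preserved by products and by changes of rank $o(k)$.
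The element $g_1$ takes each value $g\in K_1K_2$ with a positive probability that does not depend on $\nu$.
So for each such $g$, the matrix $M(g)=C_1Y(g)C_2^{-1}$ satisfies $\|T(M(g))\|^2=o(k)$.
Thus all but $o(k)$ of its singular values are $1+o(1)$, uniformly.
By the singular value decomposition, $M(g)$ and $M(g)^{-1}$ are nearly unitary, and hence so is
$$C_1Y(g)C_1^{-1}=M(g)\,M(1)^{-1}.$$
The set $K_1K_2$ contains $H_1\cup H_2\cup H_3$, and $Y(z)$ differs from $Y(h_1)\cdots Y(h_N)$ by rank $o(k)$.
Therefore $Z=C_1Y(z)C_1^{-1}$ is nearly unitary.

It follows that
$$Z^2-Z-I=(U^2-U-I)+B+L$$
for some unitary $U$, where $\|B\|_{op}\to0$ and $\rank L=o(k)$.
Now $U^2-U-I=U(U-U^*-I)$, and $U-U^*$ is skew-Hermitian, so all singular values of $U^2-U-I$ are at least $1$.
Hence $Z^2-Z-I$ has rank $k-o(k)$.
But $y_z^2=y_z+1$ in $R_*$, so this matrix has rank $o(k)$, which is a contradiction.
\end{proof}

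\section{Linear Capacity in Characteristic Zero}\label{sec:capacity}

From now on, $\I_*=(E,\D)$ denotes the instance $\I(R_*)$, and
$$b=|E|-3,\qquad \delta=\beta_0(\I_*)-b.$$
Theorem~\ref{thm:no-approx} and Lemma~\ref{lem:instance}(b) imply that $\delta>0$.
Our main result follows.

\begin{theorem}\label{thm:main}
There is a network $\N$ with the following properties.
\begin{itemize}
\item[(a)] Over every non-zero finite ring and every field of positive characteristic,
$\N$ is vector linearly solvable and has linear capacity $1$.
\item[(b)] Over every field of characteristic zero, $\N$ has linear capacity less than $1$.
\end{itemize}
In particular, $\Cp_0(\N)<\lim_{p\to\infty}\Cp_p(\N)$.
\end{theorem}
\begin{proof}
Let $\N=\N(\I_*,b)$, and let $A$ be a ring as in (a), with characteristic $m\ge2$. Then
\begin{align*}
&\text{there is a homomorphism $R_*\to M_k(\Z_m)$ for some $k$} && \Comment{Lemma~\ref{lem:finite}}\\
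&\implies\text{$\I_*$ has a $(k,bk)$ index code over $\Z_m$} && \Comment{Lemma~\ref{lem:instance}(a)}\\
&\implies\text{$\N$ has a $(k,k)$ linear solution over $\Z_m$} && \Comment{Lemma~\ref{lem:network}(b)}\\
&\implies\text{$\N$ has a $(k,k)$ linear solution over $A$} && \Comment{Lemma~\ref{lem:transfer}}.
\end{align*}
With Lemma~\ref{lem:network}(a), this proves (a).
By Lemma~\ref{lem:network}(c), we have $\Cp_0(\N)\le b/(b+\delta)<1$.
\end{proof}

The gap can be amplified without losing any of the finite alphabets.

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that, for infinitely many $M$,
some network $\N$ with $M$ messages and $M^{O(1)}$ nodes and edges
has property (a) of Theorem~\ref{thm:main} and satisfies $\Cp_0(\N)\le M^{-c}$.
\end{theorem}
\begin{proof}
Let $\I_j$ be the lexicographic product of $j$ copies of $\I_*$, and let $\N=\N(\I_j,b^j)$.
This network has $M=|E|^j$ messages and $|\D|^j$ receivers, so its size is polynomial in $M$.
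By Lemma~\ref{lem:product}(a), for each $m\ge2$ the instance $\I_j$ has a $(k,b^jk)$ index code over $\Z_m$ for some $k$.
Property (a) follows as before.
Lemmas~\ref{lem:network}(c) and \ref{lem:product}(b) give
$$\Cp_0(\N)\le\left(\frac{b}{b+\delta}\right)^j=M^{-c},\qquad\text{where } c=\frac{\log(1+\delta/b)}{\log|E|}.\qedhere$$
\end{proof}

Any finite set of primes can be placed on the same side as characteristic zero.

\begin{corollary}
For each finite set $\mathcal P$ of primes, there is a network $\N$ such that
$\Cp_p(\N)=1$ for all primes $p\notin\mathcal P$, and $\Cp_p(\N)<1$ for all $p\in\mathcal P\cup\{0\}$.
\end{corollary}
\begin{proof}
Let $m$ be the product of the primes in $\mathcal P$.
Form a ring $R$ by adding to the presentation of $R_*$ symbols and relations that define the integers $2,\dots,m$ and an inverse of $m$.
For a prime $p\notin\mathcal P$, the homomorphism $R_*\to M_k(\Z_p)$ of Lemma~\ref{lem:finite} extends to $R$.
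For $p\in\mathcal P$, the ring $R$ has no approximate representation in characteristic $p$, since $m=0$ in $\U$.
It has none over $\C$, since $R_*$ maps to $R$.
Now apply Lemmas~\ref{lem:instance} and \ref{lem:network} to $\I(R)$, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Linear Rank Inequalities}

By Lemma~\ref{lem:subspaces}, every family of subspaces $V_e$ $(e\in E)$ in characteristic zero satisfies
\begin{equation}\label{eq:max}
h(E)-\sum_{(S\to e)\in\D}h(e\,|\,S)\ \le\ (3-\delta)\max_{e\in E}h(\{e\}).
\end{equation}
The maximum can be removed by convexity.

\begin{theorem}\label{thm:inequality}
There is a linear rank inequality with integer coefficients that holds over every field of characteristic zero
and fails over every field of positive characteristic.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be the closure of the set of non-negative multiples of rank functions on $E$ over $\C$.
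Taking direct sums shows that $\mathcal K$ is a convex cone.
Let $\mathcal L$ be the compact convex set of all functions $h:2^E\to[0,3]$ such that
$h(E)=3$, $h(\{e\})=1$ for all $e$, and $h(e\,|\,S)=0$ for all dependencies $S\to e$.
Inequality \eqref{eq:max} holds on $\mathcal K$ and fails on $\mathcal L$.
These sets are therefore disjoint, and some linear functional is non-negative on $\mathcal K$ and negative on $\mathcal L$.
Increasing its coefficients slightly preserves both properties.
So we may take the coefficients to be rational, and then integral.

The resulting inequality holds over every field of characteristic zero,
because finitely many vectors have their coordinates in a subfield that embeds in $\C$.
Over a field $\F$ of positive characteristic, Lemmas~\ref{lem:finite} and \ref{lem:staudt} give a realization of $\I_*$ in some $M_k(\F)$.
The row spaces of the $k\times3k$ matrices $r(e)$ have a rank function $h$ with $h/k\in\mathcal L$, which violates the inequality.
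\end{proof}

No argument that is valid in even one positive characteristic can prove this inequality.
In particular, it does not follow from the existence of common information,
even when finitely many primes are assumed to be invertible.

\section{Index Coding on Undirected Graphs}\label{sec:graphs}

An undirected graph $G$ defines an instance whose messages are the vertices,
and in which the neighborhood of each vertex determines that vertex.
We write $\beta_p(G)$ for its optimal linear rate.
This is the \textit{fractional Haemers bound} of $G$ in characteristic $p$,
which is also an upper bound on the Shannon capacity of $G$ (see \cite{BC}).

Let $\hat G$ be the complement of $G$.
A \textit{$(k,n)$ assignment} for $\hat G$ gives each vertex $e$ an $n\times n$ idempotent matrix $P_e$ of rank $k$,
such that $P_eP_f=P_fP_e=0$ whenever $e$ and $f$ are adjacent in $\hat G$.
Over a field, $G$ has a $(k,n)$ index code if and only if $\hat G$ has a $(k,n)$ assignment.
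Indeed, an index code with decoding matrices $B_e$ gives $P_e=L_eB_e$,
and each idempotent of rank $k$ factors in this way with $B_eL_e=I$.

To attach a \textit{Kochen--Specker gadget} to two vertices $f$ and $g$,
add two triangles $\{a_i,a_i',c_i\}$ on new vertices $(i=1,2)$,
join $f$ to $a_1$ and $a_2$, join $g$ to $a_1'$ and $a_2'$, and join $c_1$ to $c_2$.
We denote the matrices at $f,g,a_i,a_i',c_i$ by $P,Q,A_i,A_i',C_i$.
A pair $(P,Q)$ of $3k\times3k$ idempotents of rank $k$ is \textit{regular} if $PQ$ has $k$ distinct eigenvalues outside $\{0,1\}$.

\begin{lemma}\label{lem:gadget}
\begin{itemize}
\item[(a)] In any $(k,3k+r)$ assignment for the gadget,
$\im P+\im Q$ has dimension at least $2k-2r$, and $\ker P\cap\ker Q$ has codimension at least $2k-2r$.
\item[(b)] Over an algebraically closed field, every regular pair extends to a $(k,3k)$ assignment for the gadget.
\end{itemize}
\end{lemma}
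\begin{proof}
For $i=1,2$, the sum $A_i+A_i'+C_i$ is an idempotent of rank $3k$, so it fixes a subspace of codimension $r$.
If $\xi\in\im P\cap\im Q$ is fixed by both sums, then $\xi=C_1\xi=C_2\xi$, and so $\xi=C_1C_2\xi=0$.
Hence $\dim(\im P\cap\im Q)\le2r$.
The transposed matrices also form an assignment, which gives the second claim of (a).

For (b), let $PQ\xi_j=\tau_j\xi_j$ with $\xi_j\ne0$, where $\tau_1,\dots,\tau_k$ are the distinct eigenvalues outside $\{0,1\}$.
With $\xi_j'=Q\xi_j$, we have
$$P\xi_j=\xi_j,\qquad P\xi_j'=\tau_j\xi_j,\qquad Q\xi_j=Q\xi_j'=\xi_j'.$$
If $P$ and $Q$ both annihilate $\sum_j(\lambda_j\xi_j+\lambda_j'\xi_j')$,
then $\lambda_j+\tau_j\lambda_j'=\lambda_j+\lambda_j'=0$, and so all the coefficients vanish.
Thus these $2k$ vectors, together with a basis of $\ker P\cap\ker Q$, form a basis of the whole space.
In this basis, $(P,Q)$ is a direct sum of $k$ pairs of $3\times3$ matrices, and the $j$th pair depends only on $\tau_j$.
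It therefore suffices to find, for each $\tau\notin\{0,1\}$, one $(1,3)$ assignment with $\tr(PQ)=\tau$.

Choose $\alpha_3\notin\{0,1,\tau\}$, and solve a quadratic equation to obtain non-zero $\alpha_1,\alpha_2$ with
$$\alpha_1+\alpha_2+\alpha_3=1,\qquad \alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1}=\tau^{-1}.$$
If $\alpha_1\in\{1,\tau\}$, then $\alpha_2=-\alpha_3$, which forces $\tau=1$.
Hence $\alpha_1\notin\{1,\tau\}$, and likewise for $\alpha_2$. Let
$$P=(1,1,1)^{\mathsf T}(\alpha_1,\alpha_2,\alpha_3),\qquad
Q=\tau\,(\alpha_1^{-1},\alpha_2^{-1},-\alpha_3^{-1})^{\mathsf T}(1,1,-1).$$
These are idempotents of rank one, and $\tr(PQ)=\tau$.
For $i=1,2$, let $C_i$ be the $i$th diagonal matrix unit, and let $D_i=I-C_i$.
Then $PD_iQ=QD_iP=0$, and the matrices
$$A_i=\frac{D_iQD_i}{1-\tau/\alpha_i},\qquad A_i'=\frac{D_iPD_i}{1-\alpha_i}$$
are idempotents of rank one that complete the assignment.
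\end{proof}

\begin{theorem}\label{thm:graph}
There is an undirected graph $G$ such that $\beta_p(G)=3$ for every prime $p$, while $\beta_0(G)>3$.
\end{theorem}
\begin{proof}
Every dependency of $\I_*$ has the form $d=(\{f,g\}\to e)$.
Build $\hat G$ by starting from the vertex set $E$ with no edges.
For each dependency $d$, add a vertex $n_d$ adjacent to $f$, $g$, and $e$, and attach a gadget to $f$ and $g$.
For $j=2,3$, write $n_j$ for the vertex added for the dependency $\{x_1,x_j\}\to\one_{1j}$.
Attach one more gadget to $n_2$ and $n_3$, and let $G$ be the complement of $\hat G$.
Since $\hat G$ contains a triangle, every $(k,n)$ assignment has $n\ge3k$.

Consider a $(k,3k+r)$ assignment in characteristic zero, and let $V_e=\im P_e$ for $e\in E$.
For each dependency $d$, the spaces $V_f,V_g,V_e$ lie in $\ker P_{n_d}$, which has dimension $2k+r$.
So Lemma~\ref{lem:gadget}(a) gives $h(e\,|\,\{f,g\})\le3r$.
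The spaces $V_{x_1}+V_{x_2}$ and $V_{x_1}+V_{x_3}$ each have dimension at least $2k-2r$.
Their intersection lies in $\ker P_{n_2}\cap\ker P_{n_3}$, which has dimension at most $k+3r$.
Hence $h(E)\ge3k-7r$, and \eqref{eq:max} yields $(7+3|\D|)\,r\ge\delta k$. Therefore
$$\beta_0(G)\ge3+\frac{\delta}{7+3|\D|}.$$

Now let $\F$ be algebraically closed of characteristic $p>0$.
Take a realization of $\I_*$ in $M_k(\F)$ of the form \eqref{eq:rows}, and let $V_e\subseteq V=\F^{3k}$ be the row space of $r(e)$.
Each $V_e$ has dimension $k$.
For each dependency $d$, we have $V_e\subseteq V_f+V_g$, and inspection of (D1)--(D3) shows that $V_f\cap V_g=0$.

Let $\omega$ be a symmetric bilinear form that is non-degenerate on $V$, on each $V_e$, and on each of these sums $V_f+V_g$.
Let $V_{n_d}$ be the orthogonal complement of $V_f+V_g$.
Assign to each vertex $e$ or $n_d$ the $\omega$-orthogonal projection onto its subspace.
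These projections have rank $k$ and satisfy the conditions on all edges outside the gadgets.
By Lemma~\ref{lem:gadget}(b), it remains to choose $\omega$ so that every gadget is attached to a regular pair.

Each of the finitely many non-degeneracy and regularity requirements is a Zariski open condition on $\omega$.
So it suffices to satisfy them one at a time, and this is clear for non-degeneracy.
For a pair $V_f,V_g$, choose bases of $V_f$, of $V_g$, and of a complement of their sum.
Group the $j$th vectors of the three bases together, and let $\omega$ be the orthogonal sum of the forms
$$\begin{bmatrix}1&\sigma_j&0\\ \sigma_j&1&0\\ 0&0&1\end{bmatrix}\qquad(j=1,\dots,k),$$
where the $\sigma_j^2$ are distinct and lie outside $\{0,1\}$.
The product of the two projections then has the eigenvalues $\sigma_j^2$, so the pair is regular.
For the pair $V_{n_2},V_{n_3}$, use $\omega$ to identify $V$ with its dual space.
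These two subspaces become the annihilators of $V_{x_1}+V_{x_2}$ and $V_{x_1}+V_{x_3}$,
which do not depend on $\omega$, have dimension $k$, and intersect trivially.
The same construction can thus be applied to the dual form.
Hence $\hat G$ has a $(k,3k)$ assignment over $\F$, and $\beta_p(G)=3$.
\end{proof}

\begin{corollary}
There is a constant $c>0$ such that, for infinitely many $M$, some undirected graph $G$ on $M$ vertices satisfies
$\beta_0(G)\ge M^c\,\beta_p(G)$ for all primes $p$.
\end{corollary}
\begin{proof}
The lexicographic product of the instances of two undirected graphs is the instance of their lexicographic product graph, which is undirected.
Apply Lemma~\ref{lem:product} to the powers of the graph in Theorem~\ref{thm:graph}.
\end{proof}

\section{Concluding Remarks}

For linear codes of a fixed block size, large prime fields and fields of characteristic zero are interchangeable.
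We have shown that they are not interchangeable for capacity.
Over $\R$ and $\C$, positivity places constraints on linear codes that persist under errors of small rank,
and long codes over every finite alphabet can escape them.

Our network is very large, and we have not estimated $\delta$ or the exponents $c$.
We do not know the largest possible exponent, or the least number of variables needed in Theorem~\ref{thm:inequality}.
We also leave open whether $\Cp_p(\N)$ converges as $p\to\infty$ for every network $\N$.

\appendix

\section{Proofs of Lemmas in Sections~\ref{sec:codes} and \ref{sec:ring}}

The arguments in this appendix are standard, and are given so that the paper is self-contained.

\subsection{Proof of Lemma~\ref{lem:product}}

\begin{proof}
For (a), use the matrices $L_e\otimes L'_{e'}$, and decode with $B\otimes B'$.
The product $BL_f\otimes B'L'_{f'}$ is the identity when $(f,f')=(e,e')$.
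It vanishes when $f\notin S\cup\{e\}$, and also when $f=e$ and $f'\notin S'\cup\{e'\}$, as required.

For (b), take a $(k,n)$ index code for $\I\circ\I'$ over $\C$, and let $k'=\lceil\beta_0(\I')\,k\rceil$.
Let $U_e\subseteq\C^n$ be the sum of the images of the matrices $L_{(e,e')}$ over all $e'\in E'$.
Fix a dependency $S\to e$ of $\I$, and let $N_{S,e}$ be the sum of the $U_f$ with $f\notin S\cup\{e\}$.
Taken modulo $N_{S,e}$, the matrices $L_{(e,e')}$ form an index code for $\I'$ with values in $(U_e+N_{S,e})/N_{S,e}$.
So $U_e\cap N_{S,e}$ has codimension at least $k'$ in $U_e$.

Since $\C$ is infinite, a generic $k'$-dimensional subspace of $U_e$ intersects $N_{S,e}$ trivially for all dependencies $S\to e$ at once.
Let $\tilde L_e$ map $\C^{k'}$ isomorphically onto such a subspace, and let $\tilde L_e=0$ if $e$ is never demanded.
These matrices form a $(k',n)$ index code for $\I$.
Hence $n\ge\beta_0(\I)\,k'\ge\beta_0(\I)\,\beta_0(\I')\,k$.
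\end{proof}

\subsection{Proof of Lemma~\ref{lem:staudt}}

\begin{proof}
Write $x_i$ for $r(x_i)$.
The rows in \eqref{eq:rows} clearly satisfy (D1) and the first three dependencies in (D3).
The remaining dependencies follow from
$$r(c_{il})=r(a_{ij})+\phi(a)\,r(b_{jl})\quad\text{if } ab=c,\qquad
r(c_{12})=r(s_\rho)+\phi(b)\,r(\one_{32})\quad\text{if } a+b=c.$$

Conversely, take a realization in a directly finite ring.
Multiplying a row on the left by a unit does not affect any dependency.
By (D1), the row $r(y_{ij})$ is a combination of $x_i$ and $x_j$, and its coefficient of $x_i$ has a left inverse.
That coefficient is thus a unit, and we may assume
$$r(y_{ij})=x_i-\phi_{ij}(y)\,x_j$$
for some elements $\phi_{ij}(y)$.
The last dependency in (D1) shows in the same way that $\phi_{ij}(\one)$ is a unit.
After replacing the basis vectors $x_2$ and $x_3$ by unit multiples and normalizing the rows again,
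we may assume $\phi_{12}(\one)=\phi_{13}(\one)=1$.

Comparing coefficients in (D2) gives
$$\phi_{il}(c)=\phi_{ij}(a)\,\phi_{jl}(b)\qquad\text{for each relation } ab=c.$$
The relation $\one\one=\one$ now implies $\phi_{ij}(\one)=1$ for all $i\ne j$.
The relations $\one y=y$ and $y\one=y$ imply $\phi_{jl}(y)=\phi_{il}(y)=\phi_{ij}(y)$.
So all six maps $\phi_{ij}$ equal a single map $\phi$, which respects the multiplicative relations.

Finally, let $\rho$ be the relation $a+b=c$.
By the third dependency in (D3), the coefficient of $x_1$ in $r(s_\rho)$ is a unit, which we may take to be $1$.
The first two dependencies then force $r(s_\rho)=x_1-\phi(a)x_2-\phi(b)x_3$.
The fourth says that $x_1-\phi(c)x_2=\gamma\,r(s_\rho)+\gamma'(x_3-x_2)$ for some $\gamma$ and $\gamma'$.
Comparing coefficients gives $\gamma=1$, $\gamma'=\phi(b)$, and $\phi(c)=\phi(a)+\phi(b)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:angle}}

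\begin{proof}
By symmetry, we may consider the group $K$ generated by $e_{12}(W)$ and $e_{23}(W)$.
Let $\pi$ be its left regular representation on the functions with mean zero.
Let $P$ and $P'$ be the orthogonal projections obtained by averaging $\pi$ over $e_{12}(W)$ and $e_{23}(W)$, respectively.
It suffices to show that $\|P'P\|_{op}^2=\|PP'P\|_{op}\le1/\ell$.

By \eqref{eq:steinberg}, the group $e_{13}(W^2)$ is contained in $K$, and it is central.
So we may restrict attention to the subspace on which $e_{13}(w)$ acts as the scalar $\chi(w)$, for a character $\chi$ of $W^2$.
If $\chi$ is trivial, then the two generating subgroups commute on this subspace.
In that case $PP'$ is the average of $\pi$ over $K$, which is zero.

Suppose $\chi$ is non-trivial. For $a,b\in W$, equation \eqref{eq:steinberg} gives
$$P\,\pi(e_{23}(b))\,P=P\,\pi\big(e_{12}(a)e_{23}(b)\big)\,P=\chi(ab)\,P\,\pi(e_{23}(b))\,P.$$
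So this operator vanishes unless $\chi(ab)=1$ for all $a\in W$.
The elements $b$ with that property form a proper subgroup of $W$, whose index is at least $\ell$.
Averaging over $b\in W$ gives $\|PP'P\|_{op}\le1/\ell$.
\end{proof}

\end{document}
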